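\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}

\title{Coxeter words and the size of Cartan invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Cartan invariants of a $p$-block of a symmetric group, or of
a finite general linear group in non-defining characteristic, are
quasi-polynomial in the order of a defect group $D$. They are at most
$|D|^{O(\log|D|)}$ with an absolute implied constant, and at most
$|D|^{O(\log\log|D|)}$ for fixed $p$. The proof shows that each indecomposable
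projective module in a block of weight $w$ of a symmetric group is a summand
of a module induced from the core along at most $2w$ Coxeter words, and that
the cost of each word does not depend on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group, with defect group $D$ of order
$p^d$. The Cartan invariants of $B$ are the multiplicities of the simple
modules in the indecomposable projective modules. Write $c(B)$ for the largest
of them. Problem 22 in Brauer's list \cite{Br} asks whether $c(B)\le |D|$.
Landrock \cite{La} found that this fails for the Suzuki group $Sz(8)$ in
characteristic $2$. What remains is to decide which function of $|D|$, if any,
bounds $c(B)$; see Hiss's survey \cite{Hi}. The existence of such a function
is one of two statements which together are equivalent to Donovan's conjecture
\cite{Ke}, and D\"uvel \cite{Du} has reduced it to quasi-simple groups.

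The symmetric groups are a natural test, because a fixed defect group occurs
in groups of unbounded order. A block of $S_n$ is labelled by a $p$-core
$\rho$ and a weight $w$, where $n=|\rho|+pw$. Its defect groups are conjugate
to a Sylow $p$-subgroup of $S_{pw}$, so $w\le d\le 2w$. Scopes \cite{Sc1}
proved that the block is Morita equivalent to a block of some $S_m$ with
$m=O(p^4w^2)$. Hence a bounding function exists. Jost \cite{Jo} carried her
method over to unipotent blocks of general linear groups.

The function obtained in this way is very large. The estimate $c(B)\le m!$ has
the shape $\exp(O(p^4d^2\log pd))$, and for fixed $d$ this is exponential in a
power of $|D|$. Much more is true in the weights where the decomposition
numbers have been determined: they are $0$ or $1$ in weight two for $p\ge3$
\cite{Sc2}, and in weight three for $p\ge5$ \cite{Fa}. For general $w$ the
decomposition numbers are unknown, and we are not aware of a bound for $c(B)$
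in the literature which is subexponential in $p$.

In this paper we give a bound which is quasi-polynomial in $|D|$, uniformly in
all the parameters.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $B$ be a $p$-block of $S_n$, or of $\GL_n(q)$ with $p\nmid q$, whose
defect group $D$ has order $p^d>1$. Then
\[
c(B)\le |D|^{\,3+\min\{216\,d,\ 2p\log_2 d\}}.
\]
\end{thm}

The exponent cannot be lowered below $1$, since $c(B)=|D|$ for the blocks of
$\GL_1(q)$. For fixed $p$ it is therefore optimal up to a factor
$O(\log\log|D|)$. Alternating groups satisfy a bound of the same form (Remark
\ref{rem:alt}).

For symmetric groups we prove a more precise statement.

\begin{thm}\label{thm:dec}
Every decomposition number of a $p$-block of weight $w$ of a symmetric group
is at most
\[
\min\{\,2^{106w^2},\ (w!)^p\,\}.
\]
\end{thm}

It leads to the estimate $c(B)\le 2^{212w^2}|D|^2$, and so to a polynomial
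bound in large characteristic.

\begin{cor}\label{cor:poly}
If $B$ is a $p$-block of weight $w$ of a symmetric group and $p\ge 2^w$, then
$c(B)\le|D|^{214}$.
\end{cor}

\subsection{Coxeter words}

Let $F_i$ denote $i$-induction, for $i\in\Z/p\Z$. The character labelled by
the core $\rho$ is projective, and it stays projective when a word in the
$F_i$ is applied to it. The result is an upper bound for each of its
indecomposable summands. Reaching weight $w$ takes $pw$ letters, and for an
arbitrary word each letter may multiply the number of constituents.

We call a product of distinct $F_i$, indexed by an interval of residues, a
\emph{Coxeter word}. The proof has two steps. First, products of at most $2w$
Coxeter words are enough to span the space of projective characters of the
block. Every indecomposable projective is therefore a summand of one of them,
although we do not learn which one. Second, on the way to a given partition of
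weight $w$, one Coxeter word can be applied in only $2^{O(w)}$ ways, however
many letters it has.

Bounding decomposition numbers by induced projective characters is classical;
see \cite{JK}, and \cite{Ja} for general linear groups. The description of
$i$-induction by an affine Lie algebra acting on Fock space is that of
\cite{LLT}. Our first step rests on the fact, due to Frenkel and Kac
\cite{FK}, that a Heisenberg subalgebra generates the basic representation
from its extremal vectors. For symmetric groups the bound $(w!)^p$ alone can
also be deduced from Puig's theory of source idempotents \cite{Pu}. The new
points are the restriction to Coxeter words and the count in
\S\ref{sec:count}, which make the result uniform in $p$.

\subsection{Note to the reader}

Our results fall short of a complete answer to Brauer's question in two ways.
They concern only the groups named above. Moreover, outside the range of
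Corollary \ref{cor:poly} we do not decide whether $c(B)$ is bounded by a fixed
power of $|D|$. No attempt has been made to optimise the constants.

\subsection{Structure of the paper}

\begin{description}
\item[\S\ref{sec:fock}] Background on the abacus and Fock space.
\item[\S\ref{sec:words}] The Heisenberg operators are expanded in Coxeter
words.
\item[\S\ref{sec:count}] The matrix coefficients of products of Coxeter words
are bounded.
\item[\S\ref{sec:sym}] The theorems are proved for symmetric groups.
\item[\S\ref{sec:gl}] Theorem \ref{thm:main} is proved for general linear
groups.
\end{description}

\section{The abacus and Fock space}\label{sec:fock}

The material in this section is standard. References are \cite[\S2.7]{JK},
\cite[Chapter I]{Mac} and \cite[Chapter 14]{Kac}.

Fix an integer $e\ge2$. The box in row $i$ and column $j$ of a partition has
\emph{content} $j-i$, and its \emph{residue} is the class of $j-i$ modulo $e$.
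The \emph{degree} of a finite set of boxes is the formal sum
$\sum_{i\in\Z/e\Z}n_i\alpha_i$, where $n_i$ is the number of boxes of residue
$i$. Put $\delta=\sum_i\alpha_i$.

To a partition $\nu$ we attach the set of \emph{beads}
\[
X(\nu)=\{\nu_i-i\mid i\ge1\}\subset\Z .
\]
Adding a box of content $c$ moves a bead from $c-1$ to the empty position $c$.
The residue classes modulo $e$ are called \emph{runners}. A partition $\rho$
is an $e$-core if and only if $X(\rho)-e\subset X(\rho)$. A partition
$\lambda$ has core $\rho$ and weight $w$ if it is obtained from the $e$-core
$\rho$ by adding $w$ rim hooks of length $e$. The contents of such a rim hook
are $e$ consecutive integers, so $\lambda/\rho$ has degree $w\delta$. Two
partitions have the same core and weight if and only if they have the same
degree.

Let $\Lambda$ be the ring of symmetric functions over $\Q$, with its
orthonormal basis of Schur functions $s_\nu$ and its power sums $\pi_n$. Let
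$V(\rho,w)$ be the span of the $s_\lambda$ with $\lambda$ of core $\rho$ and
weight $w$, and put $V(\rho)=\bigoplus_wV(\rho,w)$. The $e$-quotient
identifies these $\lambda$ with $e$-tuples of partitions of total size $w$.
Such a tuple can be recorded as a composition of $w$ whose parts carry one of
$e$ colours. Hence
\begin{equation}\label{eq:number}
\dim V(\rho,w)\le(2e)^w .
\end{equation}

For integers $x<y$ define an operator $E_{y,x}$ on $\Lambda$ as follows. If
$x\in X(\nu)$ and $y\notin X(\nu)$, then $E_{y,x}s_\nu=(-1)^ks_{\nu'}$, where
$\nu'$ arises by moving the bead from $x$ to $y$ and $k$ is the number of
beads strictly between $x$ and $y$. Otherwise $E_{y,x}s_\nu=0$. This is the
action of the matrix units on semi-infinite wedges, so the $E_{y,x}$ satisfy
the commutation relations of matrix units. For $a\in\Z/e\Z$ and $n\ge1$ put
\[
Y(a,n)=\sum_{x\equiv a}E_{x+n,x}.
\]
Only finitely many terms act non-trivially on any $s_\nu$. Write $[\,\cdot\,]$
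around a condition for its truth value, $1$ or $0$. Then
\begin{equation}\label{eq:comm}
\bigl[Y(a,n),Y(b,m)\bigr]
=[a\equiv b+m]\,Y(b,n+m)-[b\equiv a+n]\,Y(a,n+m).
\end{equation}
By the Murnaghan--Nakayama rule, $\sum_aY(a,n)$ is multiplication by $\pi_n$.
The operator
\[
F_i:=Y(i-1,1)
\]
adds a box of residue $i$ in all possible ways, with no signs.

The operators $Y(a,me)$ commute with each other, by \eqref{eq:comm}. For
$m\ge1$ put
\[
H(a,m)=Y(a,me)-Y(a-1,me),\qquad P_m=\sum_aY(a,me).
\]
Both map $V(\rho,w)$ to $V(\rho,w+m)$, and $P_m$ is multiplication by
$\pi_{me}$.

\begin{lem}\label{lem:free}
The space $V(\rho)$ is a free module of rank one, generated by $s_\rho$, over
the polynomial ring in the $P_m$ and the $H(a,m)$, where $m\ge1$ and
$1\le a\le e-1$.
\end{lem}

\begin{proof}
In any bounded range of weights only finitely many beads can move, so we may
work with finite wedges. Sorting the factors of a wedge by runner gives an
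isomorphism $V(\rho)\cong\Lambda^{\otimes e}$. It sends $s_\lambda$ to
$\pm s_{\lambda^0}\otimes\dots\otimes s_{\lambda^{e-1}}$, where
$(\lambda^0,\dots,\lambda^{e-1})$ is the $e$-quotient of $\lambda$. The
operator $Y(a,me)$ acts only on the factor belonging to the runner $a$, where
it moves a bead by $m$ steps. By the Murnaghan--Nakayama rule it acts there as
multiplication by $\pi_m$. Thus $V(\rho)$ is free of rank one over the
polynomial ring in the $Y(a,me)$. The generators in the statement differ from
these by an invertible linear substitution.
\end{proof}

\section{Expansion in Coxeter words}\label{sec:words}

A \emph{Coxeter word} is a product, in any order, of the operators
$F_a,F_{a+1},\dots,F_{a+k-1}$, each taken once, where $1\le k\le e$. It is
\emph{full} if $k=e$. The degree of a product of the $F_i$ is the sum of the
corresponding $\alpha_i$. We call a degree \emph{balanced} if it has the form
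$j\delta+\varepsilon\alpha_b$ with $j\in\Z$, $b\in\Z/e\Z$ and
$\varepsilon\in\{0,1,-1\}$.

A \emph{short product of weight $w$} is an operator $\Theta=C_t\cdots C_2C_1$
such that
\begin{enumerate}
\item each $C_i$ is a Coxeter word, and $t\le2w$;
\item each partial product $C_i\cdots C_1$ has balanced degree;
\item $\Theta$ has degree $w\delta$.
\end{enumerate}
The identity is a short product of weight $0$. Composing short products of
weights $w$ and $w'$ gives a short product of weight $w+w'$.

\begin{lem}\label{lem:short}
The operator $H(a,m)$ is a $\Q$-linear combination of short products of weight
$m$.
\end{lem}

\begin{proof}
For $2\le n\le e-1$, formula \eqref{eq:comm} gives
$Y(a,n)=[F_{a+n},Y(a,n-1)]$. By induction, $Y(a,e-1)$ is a combination of
Coxeter words of degree $\delta-\alpha_a$. Two more instances of
\eqref{eq:comm} are
\begin{align}
[F_a,Y(a,me-1)]&=H(a,m),\label{eq:H}\\
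[H(a,1),Y(a,me-1)]&=-2\,Y(a,(m+1)e-1).\label{eq:raise}
\end{align}
The second uses $a\not\equiv a-1$, which holds because $e\ge2$. By
\eqref{eq:H} with $m=1$, the operator $H(a,1)$ is a combination of full
Coxeter words. Combining \eqref{eq:H} and \eqref{eq:raise} we obtain
\[
H(a,m)=(-2)^{1-m}\bigl[F_a,\ (\ad H(a,1))^{m-1}\,Y(a,e-1)\bigr].
\]
Expand the right hand side. Each term is a product, in some order, of $m-1$
full Coxeter words, one Coxeter word of degree $\delta-\alpha_a$, and the word
$F_a$. There are $m+1\le2m$ factors, and every partial product has balanced
degree.
\end{proof}

\begin{ex}
Let $e=2$ and $\rho=\emptyset$. Two short products of weight $2$ give
\begin{align*}
(F_1F_0)(F_1F_0)\,s_\emptyset&=s_{(4)}+s_{(3,1)}+s_{(2,1^2)}+s_{(1^4)},\\
(F_0F_1)(F_1F_0)\,s_\emptyset&=2\bigl(s_{(3,1)}+s_{(2^2)}+s_{(2,1^2)}\bigr).
\end{align*}
Up to the factor $2$, these are the two indecomposable projective characters
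of $S_4$ in characteristic $2$.
\end{ex}

\section{Counting paths}\label{sec:count}

Throughout this section $\lambda$ is a fixed partition with core $\rho$ and
weight $w\ge1$. We call a partition $\nu$ \emph{admissible} if
$\rho\subset\nu\subset\lambda$ and $\nu/\rho$ has balanced degree.

If $C$ is a Coxeter word then $\langle Cs_\nu,s_{\nu'}\rangle\in\{0,1\}$ for
all $\nu$ and $\nu'$. Indeed the added boxes have distinct residues, so $C$
prescribes the order in which they are added. The following proposition is the
main step of the paper.

\begin{prop}\label{prop:count}
Let $C$ be a Coxeter word and let $\nu$ be admissible. There are at most
$2^{53w}$ admissible partitions $\nu'$ with
$\langle Cs_\nu,s_{\nu'}\rangle\ne0$.
\end{prop}

Choose an integer $a$ such that the letters of $C$ are $F_a,\dots,F_{a+k-1}$.
Write each integer as $r+eh$ with $a\le r<a+e$. We call $r$ its \emph{runner}
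and $h$ its \emph{level}. As $\rho$ is a core, there are integers $\theta_r$
such that
\begin{equation}\label{eq:theta}
r+eh\in X(\rho)\iff h<\theta_r .
\end{equation}

Let $L$ be the set of levels of the integers $c-1$ and $c$, where $c$ runs
over the contents of the boxes of $\lambda/\rho$. Each of the $w$ rim hooks
making up $\lambda/\rho$ contributes $e+1$ consecutive integers, and these
occupy two levels. Therefore
\[
|L|\le2w .
\]
If $\mu$ is admissible, then $X(\mu)$ and $X(\rho)$ differ only at positions
whose level lies in $L$. We say that a runner is \emph{disturbed} for $\mu$ if
the two sets differ somewhere on it.

For admissible $\mu$, a runner $r$ and an integer $t$, define
\[
g_\mu(r,t)=\sum_{h<t}\bigl([r+eh\in X(\rho)]-[r+eh\in X(\mu)]\bigr),
\qquad
A(\mu)=\sum_{r}\sum_{h\in L}|g_\mu(r,h+1)| .
\]

\begin{lem}\label{lem:energy}
If $\mu$ is admissible then $A(\mu)\le5w$, and at most $5w$ runners are
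disturbed for $\mu$.
\end{lem}

\begin{proof}
Let $f_\mu(c)$ be the number of boxes of content $c$ in $\mu/\rho$. Each such
box takes a bead from $c-1$ to $c$, so
\begin{equation}\label{eq:gf}
g_\mu(r,t)=\sum_{h<t}\bigl(f_\mu(r+1+eh)-f_\mu(r+eh)\bigr).
\end{equation}
The sum of \eqref{eq:gf} over all runners telescopes:
\begin{equation}\label{eq:tele}
\sum_rg_\mu(r,t)=f_\mu(a+et).
\end{equation}

By \eqref{eq:theta}, we have $g_\mu(r,t)\ge0$ for $t\le\theta_r$, and
$g_\mu(r,t)$ is weakly decreasing in $t$ for $t\ge\theta_r$. By \eqref{eq:gf}
its value for large $t$ is $n_{r+1}-n_r$, where $\sum n_i\alpha_i$ is the
degree of $\mu/\rho$. This degree is balanced, so $n_{r+1}-n_r\ge0$ for every
runner, with at most one exception, where the value is $-1$. Thus for each $t$
the negative terms in \eqref{eq:tele} add up to at least $-1$, and
\[
\sum_r|g_\mu(r,t)|\le f_\mu(a+et)+2 .
\]
The skew shape $\mu/\rho$ has at most $w$ boxes of residue $a$. Summing over
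$t\in L+1$ gives $A(\mu)\le w+2|L|\le5w$.

Suppose that $r$ is disturbed, and let $h$ be the least level at which
$X(\mu)$ and $X(\rho)$ differ on $r$. Then $h\in L$ and $g_\mu(r,h+1)\neq0$.
So each disturbed runner contributes at least $1$ to $A(\mu)$.
\end{proof}

Now let $\nu$ and $\nu'$ be as in Proposition \ref{prop:count}. The boxes of
$\nu'/\nu$ have contents
\[
r+eh_r\qquad(a\le r\le a+k-1)
\]
for certain levels $h_r\in L$, and the sequence $(h_r)$ determines $\nu'$.
From now on we consider only the runners $r$ with $a\le r\le a+k-2$. Exactly
two letters of $C$ affect such a runner. The letter $F_r$ brings a bead to
level $h_r$, and the letter $F_{r+1}$ takes a bead away from level $h_{r+1}$.
We call $r$ \emph{forward} if $F_r$ acts before $F_{r+1}$, and \emph{backward}
otherwise. This depends only on $C$. We call $r$ a \emph{jump} if
$h_r\ne h_{r+1}$.

Number the elements of $L$ in increasing order, and let $\iota(h)$ be the
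number given to $h$. Put $\Delta_r=\iota(h_{r+1})-\iota(h_r)$.

\begin{lem}\label{lem:variation}
We have $\sum_r|\Delta_r|\le10w$.
\end{lem}

\begin{proof}
By \eqref{eq:gf},
\[
g_{\nu'}(r,h+1)-g_\nu(r,h+1)=[h_{r+1}\le h]-[h_r\le h].
\]
The absolute values of the right hand side, summed over $h\in L$, give
$|\Delta_r|$. Hence $\sum_r|\Delta_r|\le A(\nu)+A(\nu')$, and Lemma
\ref{lem:energy} applies.
\end{proof}

Lemma \ref{lem:variation} controls the values taken by $(h_r)$. The positions
of the jumps could still contribute a power of $e$ to the count. The next
lemma shows that they are read off from $C$. A \emph{stretch} is a maximal
interval of runners in $\{a,\dots,a+k-2\}$ none of which is disturbed for
$\nu$.

\begin{lem}\label{lem:jump}
Let $b$ be a jump lying in a stretch $I$. Put $u=h_b$, $v=h_{b+1}$ and
\[
Z=\{r\in I\mid v<\theta_r\le u\}.
\]
If $b$ is forward, it is the largest forward element of $Z$. If $b$ is
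backward, it is the smallest backward element of $Z$.
\end{lem}

\begin{proof}
Let $r\in I$. The beads of $\nu$ on this runner are given by
\eqref{eq:theta}. There are two cases.
\begin{enumerate}
\item[(a)] Suppose that $r$ is a jump. The two letters act at different
positions of the runner, so level $h_r$ is empty in $X(\nu)$ and level
$h_{r+1}$ is occupied. That is, $h_r\ge\theta_r>h_{r+1}$.
\item[(b)] Suppose that $r$ is not a jump. The two letters act at the same
position. If it is empty in $X(\nu)$ then $F_r$ must act first, and if it is
occupied then $F_{r+1}$ must act first. That is, $r$ is forward if and only if
$h_r\ge\theta_r$.
\end{enumerate}
In particular $h_r\ge h_{r+1}$ for all $r\in I$, and $b\in Z$.

Let $r\in Z$ with $r<b$. Then $h_{r+1}\ge u\ge\theta_r$. By (a), $r$ is not a
jump, and by (b) it is forward. Let $r\in Z$ with $r>b$. Then
$h_r\le v<\theta_r$. By (a), $r$ is not a jump, and by (b) it is backward. The
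lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
We encode $\nu'$ by the level $h_a$ together with a string in the five symbols
$\uparrow,\downarrow,*,\mathsf f,\mathsf b$. Go through the runners
$r=a,\dots,a+k-2$ in order. If $r$ is neither a jump nor disturbed for $\nu$,
write nothing. Otherwise write $|\Delta_r|$ arrows, pointing up or down
according to the sign of $\Delta_r$. Follow them by $*$ if $r$ is disturbed
for $\nu$. If it is not, follow them by $\mathsf f$ or $\mathsf b$, according
as $r$ is forward or backward.

The code determines $\nu'$. The arrows and $h_a$ give the pair $(h_r,h_{r+1})$
belonging to each of the symbols $*,\mathsf f,\mathsf b$. The $j$th star
belongs to the $j$th disturbed runner of $\nu$ in our range, and $\nu$ is
known. The position of a symbol $\mathsf f$ or $\mathsf b$ among the stars
tells us the stretch containing its runner, and Lemma \ref{lem:jump} then
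gives the runner itself. So we recover every jump, and hence the sequence
$(h_r)$.

The string has at most $10w$ arrows, by Lemma \ref{lem:variation}, and at most
$5w$ stars, by Lemma \ref{lem:energy}. A jump which is not disturbed for $\nu$
is disturbed for $\nu'$, so there are at most $5w$ symbols $\mathsf f$ and
$\mathsf b$. After padding with blanks we have a string of length $20w$ in six
symbols. There are at most $2w\le2^w$ choices for $h_a$, and $6^{20}<2^{52}$.
Thus there are at most $2^{53w}$ codes.
\end{proof}

\begin{cor}\label{cor:coefficient}
Let $\nu$ have core $\rho$ and weight $j\le w$, and let $\Theta$ be a short
product of weight $w-j$. Then
$\langle\Theta s_\nu,s_\lambda\rangle\le2^{106w^2}$.
\end{cor}

\begin{proof}
Write $\Theta=C_t\cdots C_1$ with $t\le2w$. The coefficient counts chains
$\nu=\nu^0\subset\nu^1\subset\dots\subset\nu^t=\lambda$ in which $s_{\nu^i}$
occurs in $C_is_{\nu^{i-1}}$. Every $\nu^i$ is admissible, so Proposition
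\ref{prop:count} applies at each step.
\end{proof}

When $e$ is small compared with $w$, a cruder count is better.

\begin{lem}\label{lem:crude}
Fix degrees $\beta_1,\dots,\beta_t$. There are at most $(w!)^e$ chains
$\rho=\nu^0\subset\dots\subset\nu^t=\lambda$ such that $\nu^i/\nu^{i-1}$ has
degree $\beta_i$ for all $i$.
\end{lem}

\begin{proof}
A chain is determined by the step at which each box of $\lambda/\rho$ is
added. There are $w$ boxes of each residue, and the number of them added at
each step is prescribed. So each residue allows at most $w!$ choices.
\end{proof}

\section{Symmetric groups}\label{sec:sym}

In this section $e=p$. We identify rational class functions on $S_n$ with
symmetric functions of degree $n$, so that the $s_\lambda$ are the irreducible
characters. By the theorem of Brauer and Robinson \cite[\S\S6.1--6.2]{JK}, two
characters lie in the same $p$-block if and only if they have the same
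$p$-core, and a block of weight $w$ has a Sylow $p$-subgroup of $S_{pw}$ as a
defect group. Let $B$ be the block with core $\rho$ and weight $w$. For an
irreducible Brauer character $\varphi$ of $B$, let
\[
\Phi_\varphi=\sum_\lambda d_{\lambda\varphi}\,s_\lambda\in V(\rho,w)
\]
be the character of its projective cover. Here the $d_{\lambda\varphi}$ are
the decomposition numbers, and the Cartan invariants are the inner products
$\langle\Phi_\varphi,\Phi_{\varphi'}\rangle$.

\begin{prop}\label{prop:summand}
For every $\varphi$ there is a short product $\Theta$ of weight $w$ such that
$d_{\lambda\varphi}\le\langle\Theta s_\rho,s_\lambda\rangle$ for all
$\lambda$.
\end{prop}

\begin{proof}
The character $s_\rho$ has defect zero, so it is projective. On the characters
of a single block, $F_i$ is induction from $S_m$ to $S_{m+1}$ followed by
projection to a block, or else it is zero. Hence $\Theta s_\rho$ is the
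character of a projective module, for every short product $\Theta$.

Extend $\varphi$ by zero to the $p$-singular classes. The multiplicity of
$\Phi_\varphi$ in a projective character $\Psi$ is then
$\langle\Psi,\varphi\rangle$. Since $\langle\Phi_\varphi,\varphi\rangle=1$, the
linear form $\langle-,\varphi\rangle$ is non-zero on $V(\rho,w)$. It vanishes
on the image of each $P_m$, because a multiple of $\pi_{pm}$ is supported on
permutations having a cycle of length $pm$. By Lemma \ref{lem:free} it is
non-zero on $Ms_\rho$ for some monomial $M$ of weight $w$ in the $H(a,m)$. By
Lemma \ref{lem:short} it is non-zero on $\Theta s_\rho$ for some short product
$\Theta$ of weight $w$. So $\Phi_\varphi$ is a summand of $\Theta s_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The case $w=0$ is trivial. For $w\ge1$ combine Proposition \ref{prop:summand}
with Corollary \ref{cor:coefficient} and Lemma \ref{lem:crude}.
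\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $S_n$, and of Corollary
\ref{cor:poly}]
We have $w\le d$. By \eqref{eq:number} the block has at most $(2p)^w\le|D|^2$
irreducible characters. Theorem \ref{thm:dec} therefore gives
\[
c(B)\le|D|^2\min\{2^{212w^2},(w!)^{2p}\}.
\]
For $d\ge1$ we have $2^{212w^2}\le|D|^{212d}$ and
\begin{equation}\label{eq:factorial}
(w!)^{2p}\le d^{\,2pd}\le|D|^{2p\log_2d}.
\end{equation}
This proves the theorem. If $p\ge2^w$ then $2^{w^2}\le p^w\le|D|$, which
proves the corollary.
\end{proof}

\begin{remark}\label{rem:alt}
Let $\Phi$ be an indecomposable projective character of $A_n$, in a block of
defect $d\ge1$. The induced character $\Phi^{S_n}$ restricts to a sum of two
conjugates of $\Phi$. It is therefore a sum of at most two indecomposable
projective characters, and these lie in blocks of defect at most $d+1$. As
$\langle\Phi,\Phi\rangle\le\langle\Phi^{S_n},\Phi^{S_n}\rangle$, the Cartan
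invariants of a block of $A_n$ are at most $|D|^{K\min\{d,\,p\log_2(d+1)\}}$,
with $K$ an absolute constant.
\end{remark}

\section{General linear groups}\label{sec:gl}

Let $G=\GL_n(q)$ with $p\nmid q$, and let $e<p$ be the order of $q$ modulo
$p$. We allow $e=1$, in which case every partition of $n$ has empty core and
weight $n$. Let $\chi_\lambda$ be the unipotent character labelled by
$\lambda$, with $\chi_{(1^n)}$ the Steinberg character. For a rational
combination $\Psi$ of characters of $G$, put
\[
\Psi_u=\sum_\lambda\langle\Psi,\chi_\lambda\rangle s_\lambda\in\Lambda .
\]
We use the following known facts.
\begin{enumerate}
\item[(G1)] Every $p$-block of $G$ is Morita equivalent to a tensor product of
unipotent blocks of groups $\GL_{n_i}(q^{k_i})$ \cite{BR}.
\item[(G2)] Two unipotent characters lie in the same block if and only if
their labels have the same $e$-core. The defect groups of a unipotent block of
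weight $w$ have order $|\GL_{ew}(q)|_p\ge p^w$ \cite{FS,Bro}.
\item[(G3)] Harish-Chandra induction preserves projective characters, and on
unipotent parts it is multiplication in $\Lambda$. The Gelfand--Graev
character of $\GL_m(q)$ is projective, with unipotent part $s_{(1^m)}$
\cite{DM,Ja}.
\item[(G4)] For $\sigma\in S_n$, let $T_\sigma$ be a maximal torus of $G$ of
type $\sigma$, and let $R_\sigma(\vartheta)$ be the Deligne--Lusztig character
of a linear character $\vartheta$ of $T_\sigma$. Then
$R_\sigma(1)=\sum_\lambda\chi^\lambda(\sigma)\chi_\lambda$, where
$\chi^\lambda$ is the irreducible character of $S_n$ labelled by $\lambda$.
Every class function $f$ on $G$ satisfies
\[
\langle f,f\rangle=\frac1{n!}\sum_{\sigma,\vartheta}
|\langle f,R_\sigma(\vartheta)\rangle|^2 ;
\]
see \cite[Chapters 12 and 15]{DM}.
\item[(G5)] A character in a unipotent block is orthogonal to
$R_\sigma(\vartheta)$ unless $\vartheta$ has $p$-power order \cite{BM}. For
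such $\vartheta$, the character formula \cite[Chapter 12]{DM} shows that
$R_\sigma(\vartheta)$ and $R_\sigma(1)$ agree on $p$-regular elements.
\end{enumerate}

Let $B$ be the unipotent block with core $\rho$, weight $w\ge1$ and defect
group $D$. We first show that the non-unipotent characters of $B$ cost at most
a factor $|D|$.

\begin{lem}\label{lem:norm}
If $\Psi$ is a rational combination of projective characters of $B$, then
$\langle\Psi,\Psi\rangle\le|D|\,\langle\Psi_u,\Psi_u\rangle$. In particular
$\Psi$ is determined by $\Psi_u$.
\end{lem}

\begin{proof}
The function $\Psi$ vanishes on $p$-singular elements. By (G4) and (G5),
\[
\langle\Psi,\Psi\rangle=\frac1{n!}\sum_\sigma|T_\sigma|_p\,
\langle\Psi,R_\sigma(1)\rangle^2 .
\]
Suppose that the term indexed by $\sigma$ is non-zero. Then
$\chi^\lambda(\sigma)\ne0$ for some $\lambda$ of weight $w$. By the
Murnaghan--Nakayama rule, the cycles of $\sigma$ whose length is divisible by
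$e$ have total length at most $ew$. A cycle of length $m$ contributes a factor
of order $q^m-1$ to $T_\sigma$, and this is prime to $p$ unless $e$ divides
$m$. Hence $|T_\sigma|_p\le|\GL_{ew}(q)|_p=|D|$. Finally
$\frac1{n!}\sum_\sigma\langle\Psi,R_\sigma(1)\rangle^2
=\langle\Psi_u,\Psi_u\rangle$, by orthogonality of the characters of $S_n$.
\end{proof}

We now have to span the whole of $V(\rho,w)$, including the images of the
$P_m$. Suppose that $e\ge2$. Let $\Gamma_m$ be the operator on $V(\rho)$ which
multiplies by $s_{(1^{em})}$ and then projects orthogonally to $V(\rho)$. Thus
$\Gamma_0$ is the identity, and we put $\Gamma_m=0$ for $m<0$. For a partition
$\gamma$ write $\Gamma_\gamma=\Gamma_{\gamma_1}\Gamma_{\gamma_2}\cdots$.

\begin{lem}\label{lem:spanGL}
Let $e\ge2$. The space $V(\rho,w)$ is spanned by the vectors
$\Theta\Gamma_\gamma s_\rho$, where $|\gamma|\le w$ and $\Theta$ is a short
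product of weight $w-|\gamma|$.
\end{lem}

\begin{proof}
Let $\partial_k$ be the adjoint of multiplication by $\pi_{ek}$. It is the
derivation $ek\,\partial/\partial\pi_{ek}$ of $\Lambda$. It removes rim hooks
of length $ek$, so it preserves cores, lowers the degree of a partition by
$k\delta$, and kills $s_\rho$. It commutes with $\sum_iF_i$, which is
multiplication by $\pi_1$. Comparing degrees, we see that it commutes with
each $F_i$, and hence with each $H(a,m)$. In the description of $V(\rho)$
given by Lemma \ref{lem:free}, it therefore acts as
$ek\,\partial/\partial P_k$.

Put $U=\sum_{a,m}H(a,m)V(\rho,w-m)$, and write
$\partial_\kappa=\partial_{\kappa_1}\partial_{\kappa_2}\cdots$ for a partition
$\kappa$. By the previous paragraph, the maps
$\partial_\kappa:V(\rho,w)\to\Q s_\rho$ with $|\kappa|=w$ form a basis of the
dual of $V(\rho,w)/U$.

We have $\partial_ks_{(1^{em})}=(-1)^{ek-1}s_{(1^{e(m-k)})}$ for $k\le m$, and
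$\partial_ks_{(1^{em})}=0$ for $k>m$. The Leibniz rule gives
\[
\partial_k\Gamma_m=\Gamma_m\partial_k+(-1)^{ek-1}\Gamma_{m-k}.
\]
So for $|\kappa|=|\gamma|=w$ we obtain
$\partial_\kappa\Gamma_\gamma s_\rho=\pm N_{\kappa\gamma}s_\rho$, with a sign
depending only on $\kappa$. Here $N_{\kappa\gamma}$ is the number of ways of
distributing the parts of $\kappa$ into labelled groups with sums
$\gamma_1,\gamma_2,\dots$. The matrix $(N_{\kappa\gamma})$ is triangular with
respect to refinement and has non-zero diagonal. Hence the
$\Gamma_\gamma s_\rho$ with $|\gamma|=w$ span $V(\rho,w)$ modulo $U$. The lemma
follows from Lemma \ref{lem:short}, by induction on $w$.
\end{proof}

\begin{prop}\label{prop:GL}
If $\Phi$ is an indecomposable projective character of $B$, then
\[
\langle\Phi,\chi_\lambda\rangle\le\min\{p^{108w^2},(w!)^e\}
\qquad\text{for all }\lambda .
\]
\end{prop}

\begin{proof}
Suppose that we have a family of projective characters of $B$ whose unipotent
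parts span $V(\rho,w)$. By Lemma \ref{lem:norm}, $\Phi$ is a linear
combination of its members. The indecomposable projective characters are
linearly independent, so $\Phi$ is a summand of some member. It is therefore
enough to find such a family which satisfies the stated bound.

Let $e=1$. By (G2) and (G3) we may take the family with unipotent parts
$\prod_is_{(1^{\gamma_i})}$, where $|\gamma|=n=w$. The coefficients are Kostka
numbers, so they are at most $w!\le p^{w^2}$.

Let $e\ge2$. Then $\chi_\rho$ has defect zero. By (G2) and (G3), each vector
$\Theta\Gamma_\gamma s_\rho$ in Lemma \ref{lem:spanGL} is the unipotent part
of a projective character of $B$. By Pieri's rule the matrix coefficients of
$\Gamma_m$ are $0$ or $1$. So
$\langle\Theta\Gamma_\gamma s_\rho,s_\lambda\rangle$ counts certain chains from
$\rho$ to $\lambda$ with prescribed degrees, and by Lemma \ref{lem:crude} it
is at most $(w!)^e$. For the other bound, note that $\Gamma_\gamma$ accounts
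for at most $w$ steps of the chain, each with at most $(2e)^w\le p^{2w}$
outcomes by \eqref{eq:number}. By Corollary \ref{cor:coefficient} the rest of
the chain can be chosen in at most $2^{106w^2}$ ways. The total is at most
$p^{108w^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\GL_n(q)$]
First let $B$ be unipotent, of weight $w$. Then $1\le w\le d$ by (G2), and $B$
has at most $(2e)^w\le|D|^2$ unipotent characters. By the Cauchy--Schwarz
inequality, $c(B)=\langle\Phi,\Phi\rangle$ for some indecomposable projective
character $\Phi$. Lemma \ref{lem:norm}, Proposition \ref{prop:GL} and
\eqref{eq:factorial} give
\[
c(B)\le|D|^3\min\{p^{216w^2},(w!)^{2p}\}
\le|D|^{\,3+\min\{216d,\ 2p\log_2d\}}.
\]

For an arbitrary block we use (G1). A Morita equivalence preserves the Cartan
matrix, and hence also $|D|$, which is its largest elementary divisor. Both
$c(B)$ and $|D|$ are multiplicative under tensor products. Factors of defect
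zero contribute $1$, and the exponent in the theorem increases with $d$. The
theorem follows.
\end{proof}

\end{document}
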